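\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Invariant games and Beatty sequences: a short proof]{Invariant games for non-homogeneous Beatty sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassaigne, Duch\^ene and Rigo determined which complementary non-homogeneous Beatty sequences $(A_n)$ and $(B_n)$, with $A_1=1$ and $B_1\ge 3$, describe the $P$-positions of an invariant game. We give a short elementary proof of their theorem. One inequality on the word of first differences replaces most of the original case analysis. It leaves three possible shapes for a small position without a winning move, and these are the three obstructions in the theorem. We also put the criterion in closed form for non-quadratic slopes, and we settle the case $B_1=2$ when the larger slope exceeds $3$.
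\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question about games whose answer is a condition on words. Suppose that $A_n=\fl{n\alpha+\gamma}$ and $B_n=\fl{n\beta+\delta}$, for $n\ge1$, partition the positive integers, and put $A_0=B_0=0$. When is
$$\cP=\{(A_n,B_n)\mid n\ge0\}\cup\{(B_n,A_n)\mid n\ge0\}$$
the set of $P$-positions of an invariant game? Cassaigne, Duch\^ene and Rigo \cite{CDR} gave the answer for $A_1=1$ and $B_1\ge3$. Our aim is to prove their theorem more simply.

\subsection{Invariant games}
An \emph{invariant game} on two piles, in the sense of Duch\^ene and Rigo \cite{DR}, is given by a set of non-zero vectors of $\N^2$, called \emph{moves}. From a position $z\in\N^2$, a player may subtract any move $r\le z$, where vectors are compared coordinatewise. A player who cannot move loses. The \emph{$P$-positions}, those won by the second player, form the unique set with two properties: no move joins two of its points, and every other position has a move into it.

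The classical example is Wythoff's game \cite{W}, whose $P$-positions are given by a pair of homogeneous Beatty sequences, that is, with $\gamma=\delta=0$. It was conjectured in \cite{DR} that every complementary homogeneous pair comes from an invariant game.

\subsection{Superadditivity}
Larsson, Hegarty and Fraenkel \cite{LHF} proved this conjecture. They showed that increasing complementary sequences with $A_1=1$ admit an invariant game if $(B_n)$ is \emph{$B_1$-superadditive}, meaning that $0\le B_{k+n}-B_k-B_n<B_1$ for all $k,n$. They asked whether this condition is also necessary for non-homogeneous Beatty sequences. The characterization in \cite{CDR} shows that it is not.

\subsection{The non-homogeneous case}
Our hypotheses are those of \cite{CDR}. The numbers $1<\alpha<2<\beta$ are irrational with $1/\alpha+1/\beta=1$, the two sequences partition the positive integers, $A_1=1$ and, except in Section~\ref{sec:two}, $B_1\ge3$. By a theorem of Fraenkel \cite{Fra}, the partition property implies $\gamma/\alpha+\delta/\beta=0$, that is, $\gamma=(1-\alpha)\delta$. Throughout, we write
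$$m=B_1,\qquad q=\fl{\beta}.$$
Complementarity gives $A_n=n$ for $n<m$. Since $A_1=1$ means $1-\alpha\le\gamma<2-\alpha$, there are two regimes:
\begin{equation}\label{eq:regimes}
\begin{array}{llll}
\text{either}& 0\le\gamma<1,&\delta\le0,& m\le q,\\
\text{or}& -1<\gamma<0,& 0<\delta\le1,& m\in\{q,q+1\}.
\end{array}
\end{equation}

The main theorem of \cite{CDR}, which is Corollary~\ref{cor:main} below, says that an invariant game exists if and only if $(\alpha,\beta,\gamma,\delta)$ is \emph{good} in the sense of Definition~\ref{def:good}. Sufficiency is proved there by finding a winning move from each position outside $\cP$. The main case of that proof has seven subcases, several of which split again. We know of no later simplification.

We start instead from a position with no winning move, and let Lemma~\ref{lem:compare}(i) determine what it can be. If its smaller pile is less than $B_1$, a single move leaves three candidates, and testing them gives necessity and sufficiency at once. If that pile is larger than $B_1$, two fixed targets give a contradiction, with a few more lines when $\beta<3$.

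Several ingredients come from \cite{CDR}: the word of differences, the maximal set of moves, the split at $B_1$ and the targets $(0,0)$, $(1,B_1)$, $(B_1,1)$. So do the use of the monotonicity of $B_n-A_n$ in Lemma~\ref{lem:trap} and the final check for $\beta<3$. The three candidates are the positions used there to prove necessity. No result of \cite{CDR} is assumed.

Section~\ref{sec:words} contains the facts we need about words, and Section~\ref{sec:main} proves the characterization. The last two sections are by-products. Section~\ref{sec:test} makes the criterion explicit when $\beta$ is not quadratic, and Section~\ref{sec:two} considers $B_1=2$.

\section{Sums of factors of the difference word}\label{sec:words}

Put $P_n=(A_n,B_n)$ and $\overline P_n=(B_n,A_n)$. We regard the vectors $w_n=P_{n+1}-P_n$ as the letters of an infinite word $\w=w_0w_1w_2\cdots$. For $n\ge1$, the letter $w_n$ is one of
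$$a=(1,q),\qquad b=(1,q+1),\qquad c=(2,q),\qquad d=(2,q+1).$$
The letter $w_0=(1,m)$ is $a$ or $b$ if $m\ge q$. Otherwise it is a fifth letter, denoted by $e$; this does not happen when $\gamma<0$.

A \emph{factor} is a finite, possibly empty, block $u$ of consecutive letters of $\w$. We write $|u|$ for its length, $|u|_t$ for the number of occurrences of the letter $t$, and $\sigma(u)$ for the sum of its letters. The two coordinates of $\sigma(u)$ are the \emph{width} of $u$ and its \emph{height} $h(u)$. The set of all sums of factors is
$$\cS=\{P_n-P_k\mid n\ge k\ge0\}\subseteq\cP-\cP.$$

Call a factor \emph{inner} if it occurs in $w_1w_2\cdots$. Let $L_\ell=(\fl{\ell\alpha},\fl{\ell\beta})$. Since $\fl{s+s'}-\fl{s}-\fl{s'}\in\{0,1\}$ for all reals $s,s'$, we have
\begin{equation}\label{eq:inner}
\sigma(u)\in L_{|u|}+\{0,1\}^2\qquad\text{for every inner factor }u.
\end{equation}
This is the usual balance property of Sturmian words \cite[Chapter~2]{Lot}. A factor that is not inner is a prefix. The prefix of length $\ell$ has sum $P_\ell$, and \eqref{eq:regimes} gives
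\begin{equation}\label{eq:prefix}
\bigl|A_\ell-\fl{\ell\alpha}\bigr|\le1,\qquad
\begin{cases}
B_\ell\le\fl{\ell\beta}&\text{if }\gamma\ge0,\\
B_\ell-\fl{\ell\beta}\in\{0,1\}&\text{if }\gamma<0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:compare}
Let $u$ and $v$ be factors.
\begin{itemize}
\item[(i)] If $|u|<|v|$ and $t$ is the first letter of $v$, then
$$\sigma(v)-\sigma(u)\ge t-(1,1)\ge(0,1).$$
\item[(ii)] If $|u|=|v|$, their widths differ by at most $2$. If moreover both are inner, or $\gamma<0$, their heights differ by at most $1$.
\item[(iii)] If $\fl{(\ell-1)\beta}+1<h(u)<\fl{\ell\beta}$ for some $\ell\ge1$, then $u$ is not inner.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:inner} and \eqref{eq:prefix}, we always have $\sigma(u)\le L_{|u|}+(1,1)$. In (i), deleting the first letter of $v$ leaves an inner factor of length at least $|u|$, so $\sigma(v)\ge t+L_{|u|}$. As every letter is at least $(1,2)$, this proves (i). Parts (ii) and (iii) are read off from \eqref{eq:inner} and \eqref{eq:prefix}.
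\end{proof}

\section{The $4$-tuples that admit an invariant game}\label{sec:main}

We say that a factor $u$ \emph{admits the shift} $r\in\mathbb{Z}^2$ if some factor $v\in\{a,b,c,d\}^*$ satisfies $|v|=|u|$ and $\sigma(v)=\sigma(u)+r$.

\begin{definition}\label{def:good}
Consider a prefix $w_0\cdots w_{n-1}$ with $1\le n<m$.

For $\gamma\ge0$, it is \emph{bad} if $n\ge2$, the word $w_1\cdots w_{n-2}$ is a (possibly empty) palindrome, the number $\varepsilon=2m-h(w_{n-1})$ lies in $\{-1,0,1\}$, and $w_1\cdots w_{n-1}$ admits the shift $(1,\varepsilon)$.

For $\gamma<0$, it is \emph{suffix-bad} if one of the following holds:
\begin{itemize}
\item[(B.1)] $w_j\cdots w_{n-1}$ admits the shift $(0,-1)$ for all $0\le j\le n-1$;
\item[(B.2)] $n\ge2$ and $w_j\cdots w_{n-2}$ admits the shift $(1,-1)$ for all $0\le j\le n-2$.
\end{itemize}
The $4$-tuple $(\alpha,\beta,\gamma,\delta)$ is \emph{good} if no such prefix is bad (for $\gamma\ge0$) or suffix-bad (for $\gamma<0$).
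\end{definition}

\begin{remark}
These are Definitions 1--3 of \cite{CDR}, which are phrased with the vectors $\Psi(v)=(|v|_a,|v|_b,|v|_c,|v|_d)$. To compare them, note that the words $u$ being shifted lie in $\{a,b\}^*$, because $A_n=n$. For $v\in\{a,b,c,d\}^*$ we have
$$\sigma(v)=|v|\,(1,q)+(|v|_c+|v|_d,\ |v|_b+|v|_d).$$
Hence $|v|=|u|$ and $\sigma(v)=\sigma(u)+(1,\varepsilon)$ hold exactly when
$$\Psi(v)-\Psi(u)=(-1-\varepsilon,\varepsilon,1,0)\quad\text{or}\quad(-\varepsilon,\varepsilon-1,0,1).$$
For $\varepsilon=-1,0,1$, these are the vectors in cases (i), (ii), (iii) of \cite[Definition~1]{CDR}. For $\varepsilon=-1$, they are also those of property (B.2) in \cite[Definition~2]{CDR}. Property (B.1) there asks for a factor $v\in\{a,b\}^*$ as long as $u$ with fewer letters $b$. By Lemma~\ref{lem:compare}(ii) it has exactly one fewer, so this is the shift $(0,-1)$.

We have made two conventions explicit. The restriction $n\ge2$ in (B.2) is implicit in \cite{CDR}; without it the condition would hold vacuously for $n=1$. The value $\gamma=0$, which those definitions leave aside, is grouped here with $\gamma>0$.
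\end{remark}

Call a vector $(x,y)$ \emph{upper} if $0\le x\le y$. Every letter is upper, and so is every element of $\cS$.

\begin{definition}
A \emph{trap} is an upper position $z\notin\cP$ such that $z-p\in\cP-\cP$ for all $p\in\cP$ with $p\le z$.
\end{definition}

The next observation is used in \cite{CDR}, and appears for arbitrary sets of positions in \cite[Section~4]{DPR}. Let $\cM=\N^2\setminus(\cP-\cP)$.

\begin{lemma}\label{lem:game}
If there is a trap, no invariant game has $\cP$ as its set of $P$-positions. If there is none, the game with set of moves $\cM$ does.
\end{lemma}

\begin{proof}
No move joins two points of $\cP$ if and only if all moves lie in $\cM$. By the symmetry of $\cP$, the positions outside $\cP$ from which no move of $\cM$ leads into $\cP$ are exactly the traps and their mirror images.
\end{proof}

\begin{example}
For $\beta=3+\pi$ and $\delta=-3$, the points $P_1,P_2,P_3$ are $(1,3)$, $(2,9)$, $(4,15)$, and $\w=eac\cdots$. The prefix $ea$ is bad, with $\varepsilon=0$. The position $z=(2,6)$ is a trap, since $z-P_0=P_3-P_2$ and $z-P_1=P_1-P_0$.
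\end{example}

For the moves that we shall need, $\cP-\cP$ can be replaced by $\cS$.

\begin{lemma}\label{lem:trap}
Let $z=(x,y)$ be a trap. Then $x=A_i$ and $y<B_i$ for some $i\ge1$. Moreover, if $p=(p_1,p_2)\in\cP$ and $p\le z$, then $z-p\in\cS$ in each of the following cases:
\begin{itemize}
\item[(i)] $p_1\le m$ and $z-p$ is upper;
\item[(ii)] $x<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Each column of $\N^2$ contains exactly one point of $\cP$, so $\cP-\cP$ contains no $(0,k)$ with $k>0$. Thus $z$ lies strictly below the point of $\cP$ in its column. As $z$ is upper, that point is some $P_i$ with $i\ge1$.

Let $f$ be the second coordinate minus the first. Since letters are upper, $f(P_n)$ is non-negative and non-decreasing. Take an upper vector $r\ne0$ in $\cP-\cP$. Either $r$ or its mirror image has the form
$$P_n-P_k\quad\text{or}\quad P_n-\overline P_k,$$
and adding the two coordinates shows that $n>k$. Both displayed vectors have $f\ge0$, as does $r$, so $r$ itself has one of these forms. In particular, its larger coordinate is at least $B_n-B_k\ge\min(m,q)\ge m-1$.

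For (i), take $r=z-p$. We must exclude $r=P_n-\overline P_k$ with $k\ge1$. In that case $A_n=A_i+B_k-p_1\ge A_i$, so $n\ge i$. Also $p$ is upper or equal to $\overline P_1$, so $-f(p)\le f(P_1)$. This gives the contradiction
$$f(r)=f(z)-f(p)<f(P_i)+f(P_1)\le f(P_n)+f(P_k)=f(r).$$

For (ii), it is enough by (i) to see that $z-p$ is upper. This is clear if $p=0$. Otherwise the first coordinate of $z-p$ is at most $m-2$. By the bound above and the symmetry of $\cP-\cP$, it cannot be the larger one.
\end{proof}

We set aside one degenerate situation.

\begin{lemma}\label{lem:12}
If the letter $(1,2)$ occurs in $\w$, then the $4$-tuple is not good and $(1,2)$ is a trap.
\end{lemma}

\begin{proof}
Since $m\ge3$, this letter is $a$ and $q=2$. By \eqref{eq:regimes}, $\gamma<0$ and $w_0=(1,3)=b$. So the prefix $b$ satisfies (B.1). The position $(1,2)$ lies in $\cS$, and the only $p\in\cP$ with $p\le(1,2)$ is the origin.
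\end{proof}

\begin{theorem}\label{thm:small}
The $4$-tuple $(\alpha,\beta,\gamma,\delta)$ fails to be good if and only if there is a trap $(x,y)$ with $x<m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:12}, we may assume that the letter $(1,2)$ does not occur. By Lemma~\ref{lem:trap}, a trap with $x<m$ is a point $z=(n,y)$ with $1\le n<m$ and $0\le y<B_n$ such that
\begin{equation}\label{eq:T}
z-P_j\in\cS\qquad\text{whenever }B_j\le y.
\end{equation}
Conversely, such a point is a trap: it is not in $\cP$, it is upper because $z\in\cS$, and these $P_j$ are the only $p\in\cP$ with $p\le z$.

Given such a $z$, let $k<n$ be the largest index with $B_k\le y$. Then $z-P_k=\sigma(t)$ for a non-empty factor $t$ with $h(t)<h(w_k)$. By Lemma~\ref{lem:compare}(i), $t$ is a single letter. As $w_k$ has width $1$, either $w_k=b$ and $t\in\{a,c\}$, or $t=e$ and $k\ge1$. According as $t=a$, $c$ or $e$, we get
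\begin{equation}\label{eq:three}
z=(n,B_n-1),\qquad z=(n,B_{n-1}-1)\qquad\text{or}\qquad z=(n,B_{n-1}+m),
\end{equation}
with $n\ge2$ in the last two cases. It remains to see when these points are traps.

\smallskip
\noindent\textbf{Case $\gamma<0$.} There is no letter $e$, so only the first two points arise. For them, \eqref{eq:T} reads, respectively,
\begin{align*}
\sigma(w_j\cdots w_{n-1})+(0,-1)&\in\cS\qquad(0\le j\le n-1),\\
\sigma(w_j\cdots w_{n-2})+(1,-1)&\in\cS\qquad(0\le j\le n-2).
\end{align*}
These are (B.1) and (B.2) without the requirement of equal lengths, which is automatic. Indeed, let $u,v$ be factors with $\sigma(v)-\sigma(u)\in\{(0,-1),(1,-1)\}$. By Lemma~\ref{lem:compare}(i), $|v|>|u|$ is impossible, and $|v|<|u|$ would force $u$ to begin with the letter $(1,2)$.

\smallskip
\noindent\textbf{Case $\gamma\ge0$.} We first record two facts about the third point, $z=P_1+P_{n-1}$ with $2\le n<m$. Putting $u=w_1\cdots w_{n-1}$ and $\varepsilon=2m-h(w_{n-1})$, we have
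\begin{equation}\label{eq:shift}
z=\sigma(u)+(1,\varepsilon).
\end{equation}
Also, increasing $j$ by one changes $P_j+P_{n-j}$ by $w_j-w_{n-1-j}$, so
\begin{equation}\label{eq:pal}
w_1\cdots w_{n-2}\text{ is a palindrome}\iff z-P_j=P_{n-j}\text{ for all }0<j<n.
\end{equation}
If $w_0\cdots w_{n-1}$ is bad, then $B_{n-1}+m<B_n$ because $h(w_{n-1})\ge2m-1$. Condition \eqref{eq:T} follows from \eqref{eq:shift} for $j=0$ and from \eqref{eq:pal} for $j>0$. So $z$ is a trap.

Conversely, let $z=(n,y)$ be a trap with $n<m$. Write $z=\sigma(v)$; the factor $v$ is inner because $z\notin\cP$. For every $\ell\ge1$, \eqref{eq:inner} and \eqref{eq:prefix} give
$$\fl{(\ell-1)\beta}+3\le m+h(w_1\cdots w_{\ell-1})=B_\ell\le\fl{\ell\beta}.$$
Hence $y\ne B_\ell-1$ by Lemma~\ref{lem:compare}(iii), and $z$ is the third point in \eqref{eq:three}.

From $y<B_n\le\fl{n\beta}$ and \eqref{eq:inner} we get $|v|<n$. From $y>B_{n-1}=h(w_0\cdots w_{n-2})$ and Lemma~\ref{lem:compare}(i) we get $|v|\ge n-1$. Thus $|v|=|u|$. By \eqref{eq:shift}, $u$ admits the shift $(1,\varepsilon)$, and $|\varepsilon|\le1$ by Lemma~\ref{lem:compare}(ii). In particular, $h(w_{n-1})\ge2m-1\ge m+2$.

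Now let $0<j<n$ and $\ell=n-j$. Since $y-B_j=h(w_j\cdots w_{n-2})+m$, we have
$$\fl{(\ell-1)\beta}+3\le y-B_j\le h(w_j\cdots w_{n-1})-2<\fl{\ell\beta}.$$
By \eqref{eq:T} and Lemma~\ref{lem:compare}(iii), $z-P_j$ is the sum of a prefix. Its first coordinate is $\ell=A_\ell$, so $z-P_j=P_\ell$. By \eqref{eq:pal}, the prefix $w_0\cdots w_{n-1}$ is bad.
\end{proof}

\begin{theorem}\label{thm:large}
If the $4$-tuple $(\alpha,\beta,\gamma,\delta)$ is good, then there is no trap.
\end{theorem}

\begin{proof}
Suppose that $z=(x,y)$ is a trap. We have $x\ge m$ by Theorem~\ref{thm:small}. By Lemma~\ref{lem:trap}, $x$ is not a term of $(B_n)$, so $x>m$. Lemma~\ref{lem:trap}(i), applied to $p=(0,0)$ and $p=(m,1)$, gives factors $u$ and $v$ with
$$\sigma(v)=z,\qquad\sigma(u)=z-(m,1).$$
Their widths differ by $m\ge3$, so their lengths differ by Lemma~\ref{lem:compare}(ii). By Lemma~\ref{lem:compare}(i), $v$ is the longer one and its first letter has height $2$. This is a contradiction unless $q=2$.

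Let $q=2$, so that $\gamma<0$ and $m=3$. By Lemma~\ref{lem:12}, the only letters are $b=(1,3)$, $c=(2,2)$ and $d=(2,3)$. Thus $v$ begins with $c$, and $\w$ begins with $bb$ because $A_2=2$. By Lemma~\ref{lem:compare}(i) and (ii), no two elements of $\cS$ differ by $(2,-2)$. This has two consequences. First, $cc$ is not a factor, since $bb$ is. Second, $z-(1,3)\notin\cS$, since $z-(3,1)\in\cS$. By Lemma~\ref{lem:trap}(i), $z-(1,3)$ is not upper, which means that
$$2|v|_b+|v|_d=y-x\le1.$$
So $v$ is $c$, $cd$ or $cdc$, of width $2$, $4$ or $6$. As $x>3$ and $x\ne B_2=6$, we have $v=cd$ and $\sigma(u)=(1,4)$. But the only factor of width $1$ is $b=(1,3)$.
\end{proof}

Lemma~\ref{lem:game} and the two theorems give the result.

\begin{corollary}[Cassaigne, Duch\^ene and Rigo]\label{cor:main}
The set $\cP$ is the set of $P$-positions of some invariant game exactly when $(\alpha,\beta,\gamma,\delta)$ is good. In that case, one may take $\N^2\setminus(\cP-\cP)$ as the set of moves.
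\end{corollary}

\section{Recognizing good $4$-tuples}\label{sec:test}

In \cite[Section~4]{CDR}, goodness is tested by asking whether an orbit on the torus meets certain rectangles. When the orbit is dense, the tests reduce to conditions on $B_1,\ldots,B_{m-1}$.

\begin{proposition}
Assume that $\beta$ is not a quadratic irrational.
\begin{itemize}
\item[(i)] If $\gamma<0$, the $4$-tuple is good if and only if $B_n=\fl{n\beta}$ for all $n<m$.
\item[(ii)] If $\gamma\ge0$, it fails to be good if and only if, for some $n$ with $2\le n<m$, the numbers $B_j+B_{n-j}$ with $0<j<n$ are all equal, and their value is $\fl{(n-1)\beta}$ or $\fl{(n-1)\beta}+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\alpha=1+1/(\beta-1)$, the numbers $1,\alpha,\beta$ are linearly independent over $\mathbb{Q}$. By Kronecker's theorem \cite[Chapter~XXIII]{HW}, the points $(k\alpha+\gamma,k\beta+\delta)$, $k\ge1$, are then dense modulo $\mathbb{Z}^2$. Hence, for $\ell\ge1$, each point of $L_\ell+\{0,1\}^2$ is the sum of an inner factor of length $\ell$. Note also that $\fl{\ell\alpha}=\ell$ for $\ell<q$.

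(i) If (B.1) or (B.2) holds, take $j=0$. Some prefix of length $\ell<m$ is then higher than another factor of the same length, so $B_\ell>\fl{\ell\beta}$ by \eqref{eq:inner} and \eqref{eq:prefix}. Conversely, let $n<m$ be least with $B_n=\fl{n\beta}+1$. Then $n<q$, because $m=q+1$ forces $n=1$. For $j<n$, the factor $w_j\cdots w_{n-1}$ has height $\fl{n\beta}+1-\fl{j\beta}>\fl{(n-j)\beta}$. Its sum is therefore $L_{n-j}+(0,1)$, and (B.1) holds.

(ii) By \eqref{eq:pal}, the palindrome condition says that the numbers $B_j+B_{n-j}$ all equal $y=B_{n-1}+m$. A factor of length $n-1$ and width $n$ is not a prefix. So, by \eqref{eq:shift} and Lemma~\ref{lem:compare}(ii), the other two conditions for a bad prefix say that $(n,y)$ is the sum of an inner factor of length $n-1$. As $n-1<q$, this holds exactly when $y-\fl{(n-1)\beta}\in\{0,1\}$.
\end{proof}

\section{The condition $B_1\ge3$ is not needed when $\beta>3$}\label{sec:two}

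The case $B_1=2$ is left open at the end of \cite{CDR}. Formulas \eqref{eq:regimes}--\eqref{eq:prefix} and Lemmas~\ref{lem:compare}--\ref{lem:trap} use only $m\ge2$, so the first paragraph of the proof of Theorem~\ref{thm:large} can be adapted.

\begin{proposition}
If $B_1=2$ and $\beta>3$, then $\cP$ is the set of $P$-positions of the invariant game with set of moves $\cM$.
\end{proposition}

\begin{proof}
Here $m<q$, so $0\le\gamma<1$, and $e=(1,2)$ is the only letter of height $2$. Suppose that $z=(x,y)$ is a trap. Since $(1,1)\notin\cS$, Lemma~\ref{lem:trap} gives $x>2$, and then factors $u,v$ with $\sigma(v)=z$ and $\sigma(u)=z-(2,1)$. As $0\le\gamma<1$, every factor of length $\ell$ has width $\fl{\ell\alpha}$ or $\fl{\ell\alpha}+1$. Thus $|u|\ne|v|$, and Lemma~\ref{lem:compare}(i) shows that $v$ begins with $e$. So $v$ is a prefix and $z\in\cP$, a contradiction. We conclude by Lemma~\ref{lem:game}.
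\end{proof}

\begin{remark}
For $\beta>4$ these sequences have $B_2\ge3B_1$, so they are not $B_1$-superadditive. We make no claim about the remaining range, $B_1=2$ and $\beta<3$.
\end{remark}

\end{document}
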